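\documentclass[journal,twocolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\hE}{\tilde{\mathbf h}}
\newcommand{\YE}{\tilde{\mathbf Y}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{MIMO Broadcast Channel with an Unknown Eavesdropper: A Proof without Wiretap Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Khisti and Yener determined the secrecy degrees of freedom region of the two-receiver MIMO broadcast channel with common and private messages, when only a bound on the rank of the eavesdropper's channel is known. We give a short, self-contained proof of their theorem. The transmitter sends ordinary codewords and adds Gaussian noise in a subspace that it draws at random. By rotational invariance, one entropy estimate then bounds the leakage for all eavesdroppers and all codebooks. No wiretap code, compound channel theorem or quantization of channel matrices is needed, and one construction covers all antenna configurations. The same argument gives the region when each private message must also be hidden from the other receiver.
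\end{abstract}

\section{Introduction}

The information theoretic study of secrecy goes back to Shannon~\cite{shannon49}, and was carried over to noisy channels in~\cite{wyner,ck}. For multi-antenna channels, much of the theory assumes some knowledge of the eavesdropper's channel, see e.g.,~\cite{kw}. Reference~\cite{hy} showed that a bound on its rank is enough. Under that assumption He, Khisti and Yener~\cite{hky-conf,hky} found the secrecy degrees of freedom (s.d.o.f.) region of the two-receiver MIMO broadcast channel with one common and two private messages.

The proof in~\cite{hky} first reduces the model to parallel channels by the generalized singular value decomposition (GSVD). It builds three codebooks that share a fictitious message, with separate constructions for two ranges of the parameters. It then shows that an eavesdropper who is given the true messages can decode the fictitious one. The main difficulty is that a single code must have this property for a continuum of channel matrices. This calls for a quantization argument and a modified codebook ensemble, for which~\cite{hky} refers to the single-user analysis in~\cite{hy}. We know of no other approach to the theorem in the literature.

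In this paper we remove that difficulty by making secrecy independent of the codebook. Against an eavesdropper with $N_E$ antennas, the transmitter adds noise as strong as the data in a uniformly random subspace of dimension $N_E$. This noise has the same law at every (normalized) eavesdropper, so the supremum over eavesdroppers costs nothing. The legitimate receivers are not told the subspace. However, it is held fixed for $\ell$ channel uses, and their ignorance costs only $O(\log \ell)$ bits over those uses. What remains is zero-forcing and point-to-point random coding.

Several ingredients come from earlier work. Artificial noise is due to Goel and Negi~\cite{gn}. The closest scheme to ours is that of Amir and Khattab~\cite{ak}, who send $N_E$ strong jamming streams on a broadcast channel, zero-force them at the receivers, and bound the leakage by a difference of entropies; see also~\cite{mu}. In~\cite{ak} the eavesdropper's gains are drawn from a continuous distribution, and the jamming directions are a fixed part of the code. In the present model an eavesdropper could null such directions. Randomly varying precoders are used in~\cite{wzx,song} to impede the eavesdropper's channel estimation, whereas our bound holds even if the eavesdropper is given the precoder. That an unknown matrix costs little when it is constant over long blocks is familiar from noncoherent communication~\cite{mh}. Over finite fields, random low-rank matrices appear as errors in network coding~\cite{skk} and as masks in private computation~\cite{cds}. From~\cite{hky} we keep the idea of treating the randomization like a part of the common message, as well as the cuts used in the converse. Our contribution is to combine these ideas into a proof for the worst-case eavesdropper.

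Section~\ref{sec:model} gives the model and Section~\ref{sec:results} the two theorems. Section~\ref{sec:zf} contains the linear algebra. The theorems are proved in Sections~\ref{sec:thm1} and~\ref{sec:thm2}, and Section~\ref{sec:conclusion} concludes.

\section{System Model}
\label{sec:model}

We use the model of~\cite{hky}. Logarithms are to base $2$ and $\|\cdot\|$ is the Euclidean (Frobenius) norm. A random vector or matrix is \emph{standard} if its entries are i.i.d.\ $\mathcal{CN}(0,1)$. At time $i$ the input is $\mb X(i)\in\mathbb C^{N_T}$, and the two receivers and the eavesdropper observe
\begin{align}
\mb Y_t(i)&=\mb H_t\mb X(i)+\mb Z_t(i),\quad t=1,2,\\
\YE_{\hE}(i)&=\hE\,\mb X(i).
\end{align}
The noise vectors are independent and standard. All terminals know $\mb H_1$ and $\mb H_2$. The $N_E\times N_T$ matrix $\hE$ is arbitrary, and the code may not depend on it.

The messages $W_0,W_1,W_2$ are independent and uniform, with rates $R_0,R_1,R_2$. Receiver $t$ must decode $(W_0,W_t)$ with error probability tending to zero as the length $n$ grows. As in~\cite{hky}, the encoder may use private randomness, and it must satisfy
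\begin{equation}
\frac1n\sum_{i=1}^n E\|\mb X(i)\|^2\le\bar P. \label{eq:power}
\end{equation}
The secrecy constraint is that, as $\bar P\to\infty$,
\begin{equation}
\limsup_{n\to\infty}\frac1n\sup_{\hE}I(W_0,W_1,W_2;\YE_{\hE}^n)=o(\log\bar P). \label{eq:secrecy}
\end{equation}
The mutual privacy constraint, when imposed, is
\begin{equation}
\limsup_{n\to\infty}\frac1n I(W_t;\mb Y_{3-t}^n)=o(\log\bar P),\quad t=1,2. \label{eq:privacy}
\end{equation}
The s.d.o.f.\ region consists of the triples $(d_0,d_1,d_2)$ for which such codes exist with $R_j/\log\bar P\to d_j$.\footnote{In~\cite{hky} each $d_j$ is written as an upper limit. The three must be understood along a common sequence of powers, since otherwise one could serve different messages at different powers. Our converse holds along any such sequence.}

\section{Main Results}
\label{sec:results}

Let $\mb H_0$ be the matrix obtained by stacking $\mb H_1$ on $\mb H_2$, and let $r_j=\rank\mb H_j$. The row spaces of $\mb H_1$ and $\mb H_2$ intersect in dimension $s=r_1+r_2-r_0$. Write $\{v\}^+=\max(v,0)$. We prove the following two theorems of~\cite{hky}.

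\begin{theorem}\label{thm:1}
Without mutual privacy, the s.d.o.f.\ region is the set of non-negative triples with
\begin{align}
d_0+d_t&\le\{r_t-N_E\}^+,\quad t=1,2, \label{eq:single}\\
d_0+d_1+d_2&\le\{r_0-N_E\}^+. \label{eq:sum}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:2}
With mutual privacy, the s.d.o.f.\ region is the set of non-negative triples that satisfy~\eqref{eq:single} and
\begin{equation}
d_t\le r_t-s,\quad t=1,2. \label{eq:private}
\end{equation}
\end{theorem}

Our codes meet~\eqref{eq:secrecy} with an explicit constant: at every power they leak at most $2N_E\log(2N_T)$ bits per channel use. In proving achievability we assume $N_E<N_T$, since otherwise both sets contain only the origin.

\section{Zero-Forcing Beamformers}
\label{sec:zf}

Fix non-negative \emph{integers} $d_0,d_1,d_2$ satisfying~\eqref{eq:single} and~\eqref{eq:sum}, and put $c=d_0+N_E$. We use inputs of the form
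\begin{equation}
\mb X=\mb V_1\mb U_1+\mb V_2\mb U_2+\mb G\begin{bmatrix}\mb U_0\\ \mb U_E\end{bmatrix}, \label{eq:input}
\end{equation}
where $\mb U_j\in\mathbb C^{d_j}$ will carry $W_j$, the vector $\mb U_E\in\mathbb C^{N_E}$ will be noise, and $\mb G$ is an $N_T\times c$ matrix.

\begin{lemma}\label{lem:zf}
There are matrices $\mb V_1,\mb V_2$ with unit-norm columns such that, for almost every $\mb G$ and each $t$ with $d_0+d_t>0$, the vectors $\mb U_0$ and $\mb U_t$ are linear functions of $\mb H_t\mb X$. If~\eqref{eq:private} holds, then moreover $\mb H_2\mb V_1=\mb 0$ and $\mb H_1\mb V_2=\mb 0$.
\end{lemma}

\begin{IEEEproof}
Extend a basis of the intersection of the two row spaces to a basis of each. This gives independent row vectors $\mb f_1,\dots,\mb f_{r_0}$, of which the first $r_1$ span the row space of $\mb H_1$ and the last $r_2$ span that of $\mb H_2$. Choose columns $\mb b_1,\dots,\mb b_{r_0}$ with $\mb f_k\mb b_{k'}=\delta_{kk'}$, and rescale each pair $(\mb f_k,\mb b_k)$ so that $\|\mb b_k\|=1$. Let $\mb V_1$ consist of the first $d_1$ of these columns and $\mb V_2$ of the last $d_2$.

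By symmetry we treat $t=1$. If $d_0+d_1>0$, then~\eqref{eq:single} and~\eqref{eq:sum} say that
\begin{equation*}
d_1+c\le r_1,\qquad d_1+c\le r_0-d_2.
\end{equation*}
Consider the numbers $\mb f_k\mb X$ for $k\le d_1+c$. By the first inequality they are linear functions of $\mb H_1\mb X$. By the second they do not involve $\mb U_2$. The last $c$ of them do not involve $\mb U_1$ either. They are the image of $(\mb U_0,\mb U_E)$ under the $c\times c$ matrix $\mb F\mb G$, where $\mb F$ has rows $\mb f_{d_1+1},\dots,\mb f_{d_1+c}$. Since $\mb F$ has a right inverse, $\det(\mb F\mb G)$ is a nonzero polynomial in $\mb G$. So for almost every $\mb G$ we can solve for $(\mb U_0,\mb U_E)$. Subtracting their contribution from the first $d_1$ numbers leaves $\mb U_1$.

Finally,~\eqref{eq:private} gives $d_1\le r_0-r_2$. The last $r_2$ vectors $\mb f_k$ then annihilate $\mb V_1$, so $\mb H_2\mb V_1=\mb 0$.
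\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:thm1}

We illustrate the scheme on the example used in~\cite{hky}. We then achieve the integer points of the region, pass to the other points by time-sharing, and prove the converse.

\subsection{A Motivating Example}

Let $N_T=3$ and $N_E=1$. Suppose that receiver $1$ sees the first two input coordinates and receiver $2$ the last two. To achieve $d_1=d_2=1$, send
\begin{equation*}
\begin{bmatrix}X_1\\X_2\\X_3\end{bmatrix}
=\begin{bmatrix}U_1\\0\\U_2\end{bmatrix}
+\begin{bmatrix}G_1\\G_2\\G_3\end{bmatrix}U_E,
\end{equation*}
where $U_E$ is noise with the same power as $U_1$ and $U_2$. Given $\mb G$, each receiver reads $U_E$ from the middle coordinate and cancels it. A fixed $\mb G$ is insecure, because some eavesdropper has $\hE\mb G=0$. But if $\mb G$ is standard, then $\hE\mb G\sim\mathcal{CN}(0,1)$ for \emph{every} unit vector $\hE$, and all eavesdroppers are jammed equally.

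\subsection{Achievability}
\label{sec:ach}

Fix an integer point of the region and take $\mb V_1,\mb V_2$ from Lemma~\ref{lem:zf}. Put $P=\bar P/(2N_T^2)$. In~\eqref{eq:input}, let $\mb G$ be standard, and let $\mb U=(\mb U_0,\mb U_1,\mb U_2,\mb U_E)$ be independent of $\mb G$ with i.i.d.\ $\mathcal{CN}(0,P)$ entries. Since $d_1+d_2+c\le N_T$ by~\eqref{eq:sum},
\begin{equation}
E\|\mb X\|^2=(d_1+d_2+N_Tc)P\le\bar P/2. \label{eq:half}
\end{equation}
Messages with $d_j=0$ are given rate zero. Below, $d_j>0$ and $t$ is a receiver that must decode $W_j$.

\subsubsection{Rates when $\mb G$ is known}
For almost every value $\mb g$ of $\mb G$, Lemma~\ref{lem:zf} gives a matrix $\mb L$, not depending on $P$, with $\mb L\mb Y_t=\mb U_j+\mb L\mb Z_t$. Hence
\begin{equation*}
I(\mb U_j;\mb Y_t|\mb G=\mb g)\ge h(\mb U_j)-h(\mb L\mb Z_t)\ge d_j\log\frac{P}{\|\mb L\|^2}.
\end{equation*}
Mutual information is non-negative, so Fatou's lemma gives
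\begin{equation*}
\liminf_{P\to\infty}\frac{I(\mb U_j;\mb Y_t|\mb G)}{\log P}\ge d_j.
\end{equation*}
For large $P$ we may therefore choose rates such that $R_j/\log\bar P\to d_j$ and
\begin{equation}
R_j<I(\mb U_j;\mb Y_t|\mb G) \label{eq:rates}
\end{equation}
for all the pairs $(j,t)$ under consideration.

\subsubsection{The cost of not knowing $\mb G$}
Now fix $P$. Keep the same $\mb G$ during a \emph{frame} of $\ell$ channel uses, with $\mb U(1),\dots,\mb U(\ell)$ i.i.d. By the chain rule and the independence of $\mb G$ and $\mb U^\ell$,
\begin{align}
\ell I(\mb U_j;\mb Y_t|\mb G)&=I(\mb U_j^\ell;\mb Y_t^\ell|\mb G)\notag\\
&\le I(\mb U_j^\ell;\mb Y_t^\ell)+I(\mb G;\mb Y_t^\ell|\mb U_j^\ell)\notag\\
&\le I(\mb U_j^\ell;\mb Y_t^\ell)+I(\mb G;\mb Y_t^\ell|\mb U^\ell). \label{eq:chain}
\end{align}
Given $\mb U^\ell$, the output $\mb Y_t^\ell$ is a known vector plus $\mb\Phi\,\mathrm{vec}(\mb G)+\mb Z_t^\ell$. Here the known matrix $\mb\Phi$ has only $N_Tc$ columns, and $E\|\mb\Phi\|^2=\ell cP\|\mb H_t\|^2$. By Jensen's inequality,
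\begin{align*}
I(\mb G;\mb Y_t^\ell|\mb U^\ell)&=E\log\det(\mb I+\mb\Phi^H\mb\Phi)\\
&\le N_Tc\log\big(1+\ell cP\|\mb H_t\|^2\big),
\end{align*}
which is $o(\ell)$. By~\eqref{eq:rates} and~\eqref{eq:chain} we can thus fix $\ell$ so large that, for all the pairs $(j,t)$,
\begin{equation}
\ell R_j<I(\mb U_j^\ell;\mb Y_t^\ell). \label{eq:frame}
\end{equation}

\subsubsection{Codebooks}
We use Shannon's random coding theorem~\cite{shannon57},~\cite[Theorem~2]{ppv} in the following form. Let $R<I(A;B)<\infty$, and draw $\lceil2^{mR}\rceil$ codewords of length $m$ with i.i.d.\ letters distributed as $A$. Suppose that the transmitted codeword and the observation form $m$ i.i.d.\ copies of $(A,B)$, independent of the other codewords. Then there is a decoder whose error probability, averaged over the codebook, tends to zero as $m\to\infty$.

Let $n=m\ell$; other lengths are handled by padding with zeros. For each message $W_j$ independently, draw a codebook of rate $R_j$ whose words $\mb U_j^n$ have i.i.d.\ $\mathcal{CN}(0,P)$ entries. The encoder combines the three selected words by~\eqref{eq:input}, privately drawing a fresh $\mb G$ for each frame and a fresh $\mb U_E$ for each channel use. With frames regarded as letters, the hypothesis above holds for $(A,B)=(\mb U_j^\ell,\mb Y_t^\ell)$. So by~\eqref{eq:frame} and the union bound, the average probability $\epsilon_n$ of any decoding error tends to zero.

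By~\eqref{eq:half} and Markov's inequality, the codebooks satisfy~\eqref{eq:power} with probability at least $1/2$. Some choice of them therefore satisfies~\eqref{eq:power} and has error probability at most $2\epsilon_n$. We fix this choice. The matrices $\mb G$ and the noise $\mb U_E$ remain random.

\subsection{Equivocation Analysis}
\label{sec:leak}

Fix any $\hE$. Enlarging its row space can only help the eavesdropper, and a change of basis in that space has no effect. As in~\cite{hy}, we may thus assume that $\hE$ has $N_E$ orthonormal rows. Then $\|\hE\mb X(i)\|\le\|\mb X(i)\|$, so~\eqref{eq:power} and the Gaussian maximum entropy bound give
\begin{equation}
h(\YE_{\hE}^n)\le nN_E\log(\pi e\bar P). \label{eq:upper}
\end{equation}

Let $\mb G(i)$ be the matrix in use at time $i$, let $\mb G_E(i)$ be its last $N_E$ columns, and put $W=(W_0,W_1,W_2)$. Given $(W,\mb G^n)$, the observation at time $i$ is a known vector plus $\hE\mb G_E(i)\mb U_E(i)$. Because $\hE$ has orthonormal rows, $\hE\mb G_E(i)$ is distributed as a standard $N_E\times N_E$ matrix $\mb\Gamma$, \emph{whatever $\hE$ is}. The $\mb U_E(i)$ are independent, so
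\begin{equation}
\tfrac1n h(\YE_{\hE}^n|W,\mb G^n)=N_E\log(\pi eP)+E\log|\det\mb\Gamma|^2. \label{eq:lower}
\end{equation}
By Gram--Schmidt, $|\det\mb\Gamma|^2$ is a product of $N_E$ factors, each distributed as a sum of one or more unit exponential variables. A unit exponential $\xi$ has $E\log\xi=-0.83\ldots>-1$, so the last term in~\eqref{eq:lower} is at least $-N_E$. Subtracting~\eqref{eq:lower} from~\eqref{eq:upper}, after normalizing by $n$, gives
\begin{align}
\tfrac1nI(W;\YE_{\hE}^n)&\le\tfrac1nI(W,\mb G^n;\YE_{\hE}^n)\notag\\
&\le N_E\log\frac{2\bar P}{P}=2N_E\log(2N_T). \label{eq:leak}
\end{align}
This proves~\eqref{eq:secrecy}, so every integer point is achievable.

\begin{remark}
The only property of the codebooks used here is~\eqref{eq:power}. The proof is also unchanged if $\hE$ is replaced by any fixed sequence $\hE(1),\dots,\hE(n)$. It therefore covers the arbitrarily varying channel model of~\cite{hky-conf} as well, under the criterion~\eqref{eq:secrecy}.
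\end{remark}

\subsection{Time-Sharing}
\label{sec:ts}

When codes with independent messages and randomness are concatenated, their rates, powers and leakage rates average. It remains to write an arbitrary point of the region as an average of its integer points, which a standard rounding does.

Let $\theta$ be uniform on $[0,1)$. Starting at $\theta$, lay down consecutive half-open intervals of lengths $d_1,d_0,d_2$, in this order. Let $D_1,D_0,D_2$ be the numbers of integers they contain, so that $ED_j=d_j$. Each constraint in~\eqref{eq:single} and~\eqref{eq:sum} bounds the length of a union of consecutive intervals by an integer $k$. Such a union contains at most $k$ integers. Hence $(D_0,D_1,D_2)$ always lies in the region, as required.

\subsection{Converse}

All the upper bounds in both theorems follow from one form of the usual wiretap converse (cf.~\cite{kw,hky}).

\begin{lemma}\label{lem:conv}
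Let $\mb Y(i)=\mb H\mb X(i)+\mb Z(i)$ and $\mb Y'(i)=\mb H'\mb X(i)+\mb Z'(i)$. Suppose that $\mb Z^n$ is standard, $\mb Z'^n$ is standard or zero, and $\mb Z^n$, $\mb Z'^n$ and $(W,\mb X^n)$ are independent. Put
\begin{equation*}
\rho=\rank\begin{bmatrix}\mb H\\ \mb H'\end{bmatrix}-\rank\mb H'.
\end{equation*}
If~\eqref{eq:power} holds with $\bar P\ge1$, then
\begin{equation*}
I(W;\mb Y^n)\le I(W;\mb Y'^n)+n(\rho\log\bar P+\kappa),
\end{equation*}
where $\kappa$ depends only on $\mb H$ and $\mb H'$.
\end{lemma}

\begin{IEEEproof}
Projecting the rows of $\mb H$ orthogonally onto the row space of $\mb H'$ gives $\mb H=\mb A\mb H'+\mb B$ with $\rank\mb B=\rho$. At each time let
\begin{equation*}
\mb\Delta=\mb Y-\mb A\mb Y'=\mb B\mb X+\mb Z-\mb A\mb Z'.
\end{equation*}
Then
\begin{align*}
&I(W;\mb Y^n)-I(W;\mb Y'^n)\le I(W;\mb Y^n|\mb Y'^n)\\
&\qquad\le h(\mb Y^n|\mb Y'^n)-h(\mb Y^n|\mb Y'^n,W,\mb X^n)\\
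&\qquad\le h(\mb\Delta^n)-h(\mb Z^n).
\end{align*}
Take an orthonormal basis whose first $\rho$ vectors span the range of $\mb B$. In it, the first $\rho$ coordinates of $\mb\Delta$ have average power $O(\bar P)$ and the others have power $O(1)$. The maximum entropy bound completes the proof.
\end{IEEEproof}

Take $\mb H=\mb H_j$, with $W=(W_0,W_j)$ for $j=1,2$ and $W=(W_0,W_1,W_2)$ for $j=0$. In each case $W$ can be decoded from $\mb Y^n$. Let $\mb Z'=\mb 0$, and let $\mb H'=\hE$ consist of $\min(r_j,N_E)$ independent rows of $\mb H_j$, padded with zero rows. Then $\rho=\{r_j-N_E\}^+$. By Fano's inequality, Lemma~\ref{lem:conv} and~\eqref{eq:secrecy}, the rate of $W$ is at most $\rho\log\bar P+o(\log\bar P)$. This gives~\eqref{eq:single} and~\eqref{eq:sum}, and Theorem~\ref{thm:1} is proved.

\section{Proof of Theorem~\ref{thm:2}}
\label{sec:thm2}

Constraints~\eqref{eq:single} and~\eqref{eq:private} imply~\eqref{eq:sum}. Indeed, if $d_0+d_1>0$, then
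\begin{equation*}
d_0+d_1+d_2\le(r_1-N_E)+(r_2-s)=r_0-N_E,
\end{equation*}
and otherwise the sum is $d_2\le\{r_2-N_E\}^+\le\{r_0-N_E\}^+$. The code of Section~\ref{sec:ach} therefore applies to every integer point. By Lemma~\ref{lem:zf} it has $\mb H_{3-t}\mb V_t=\mb 0$, so $\mb Y_{3-t}^n$ is independent of $W_t$ and~\eqref{eq:privacy} holds with zero leakage. The rounding of Section~\ref{sec:ts} also preserves~\eqref{eq:private}, so the whole region is achievable.

For the converse,~\eqref{eq:single} has already been shown. Apply Lemma~\ref{lem:conv} with $W=W_t$, $\mb Y=\mb Y_t$ and $\mb Y'=\mb Y_{3-t}$. Here $\rho=r_0-r_{3-t}=r_t-s$, so Fano's inequality and~\eqref{eq:privacy} give~\eqref{eq:private}.

\section{Conclusion}
\label{sec:conclusion}

Both s.d.o.f.\ regions of~\cite{hky} are achieved by ordinary codebooks together with Gaussian noise in a random subspace of dimension $N_E$. The symmetry of this noise gives the uniformity over eavesdroppers that previously had to be built into the codebook. We have worked throughout with the secrecy criterion of~\cite{hky}. The leakage rate in~\eqref{eq:leak} is bounded but need not vanish, so we do not claim weak or strong secrecy. It would be interesting to see whether adding a hashing step gives a comparably short proof of the strong secrecy results of~\cite{hy}.

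\end{document}
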